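\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{booktabs}

\spnewtheorem{mylemma}[theorem]{Lemma}{\bf}{\it}
\spnewtheorem{myprop}[theorem]{Proposition}{\bf}{\it}
\spnewtheorem{mycor}[theorem]{Corollary}{\bf}{\it}

\newcommand{\cost}{\mathrm{cost}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\mainmatter
\title{The Approximability Threshold of Swap Bribery for $k$-Approval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In {\sc Swap Bribery}, voters are paid for exchanging adjacent candidates in their rankings,
and the aim is to make a preferred candidate win as cheaply as possible.
For $k$-approval, Dorn and Schlotter gave a $\delta$-approximation for costs in $[1,\delta]$,
and proved that finding an optimal bribery is hard once two different costs occur.

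We determine the best possible approximation ratio for every fixed $k$ and $\delta$:
it is $\delta-(\delta-1)/k$. This ratio is achieved by a minimum cost flow algorithm.
For all $k\ge 2$ and $\delta>1$, achieving any smaller constant ratio is NP-hard,
even if all costs are in $\{1,\delta\}$ and do not depend on the voter.
Under the Parameterized Inapproximability Hypothesis, the same threshold applies to
fixed-parameter algorithms whose parameter is the budget.
\end{abstract}


\section{Introduction}\label{sec:intro}

An agent who wants a certain candidate to win an election may spend money on changing the votes,
by paying the voters or by running a campaign. The computational study of such {\it bribery} goes back to
Faliszewski, Hemaspaandra, and Hemaspaandra~\cite{FHH09}. In the {\sc Swap Bribery} model of
Elkind, Faliszewski, and Slinko~\cite{EFS09}, the briber pays separately for each exchange of two
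neighboring candidates in a ranking. The most thoroughly studied voting rule in this model is $k$-approval,
where every vote gives one point to each of its first $k$ candidates.

For plurality and veto, an optimal bribery can be found in polynomial time~\cite{EFS09}.
If $k\ge2$ is fixed and swaps may be free, then no approximation ratio at all is achievable unless
$\mathrm{P}=\mathrm{NP}$, as observed by Elkind and Faliszewski~\cite{EF10}.
Dorn and Schlotter~\cite{DS12} examined the range in between, where all costs lie in an interval $[1,\delta]$.
They solved the case $\delta=1$ by network flows, and noted that this gives a $\delta$-approximation in general.
They also proved that for every fixed $k\ge2$ and $\delta>1$, the problem with costs in $\{1,\delta\}$ is
NP-complete, and W[1]-hard with respect to the budget.

Later work has produced fixed-parameter algorithms for few candidates and arbitrary costs~\cite{KKM20},
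results on distance-bounded variants~\cite{BHR19}, and an approximation scheme for the related
{\sc Shift Bribery} problem~\cite{FMS21}. Recently, Kouteck\'y, Melissinos, Vu, and Sabater~\cite{KMVS26}
proved NP-completeness for $k$-approval with additively separable costs.
For costs in $[1,\delta]$, however, we know of no ratio better than $\delta$, and of no published
inapproximability bound. Table~\ref{tab:results} lists the earlier results together with ours.

\begin{table}[t]
\begin{center}
\begin{tabular}{@{}l@{\quad}l@{\quad}l@{}}
\toprule
 & Result & Reference\\
\midrule
$k=1$ or $k=m-1$ & P & \cite{EFS09}\\
any $k$, unit costs & P & \cite{DS12}\\
fixed $k\ge2$, zero costs allowed & NP-hard for every ratio & \cite{EF10}\\
any $k$, costs in $[1,\delta]$ & ratio $\delta$ & \cite{DS12}\\
fixed $k\ge2$, costs in $\{1,\delta\}$ & NP-complete, W[1]-hard ($\beta$) & \cite{DS12}\\
any $k$, costs in $[1,\delta]$ & {\bf\boldmath ratio $\rho(\min\{k,m-k\},\delta)$} & Thm.~\ref{thm:alg}\\
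fixed $k\ge2$, costs in $\{1,\delta\}$ & {\bf\boldmath ratio $\rho(k,\delta)-\varepsilon$ is NP-hard} & Thm.~\ref{thm:hard}\\
\quad the same, assuming PIH & {\bf\boldmath ratio $\rho(k,\delta)-\varepsilon$ not in FPT ($\beta$)} & Thm.~\ref{thm:hard}\\
$k$ in the input, costs in $\{1,\delta\}$ & {\bf\boldmath ratio $\delta-\varepsilon$ is NP-hard} & Cor.~\ref{cor:unbounded}\\
\bottomrule
\end{tabular}
\end{center}
\caption{{\sc Swap Bribery} for $k$-approval with $m$ candidates and budget $\beta$.
New results are in bold. We write $\rho(k,\delta)=\delta-(\delta-1)/k$, and the hardness results assume $\delta>1$.}
\label{tab:results}
\end{table}

This paper closes the gap between the algorithm and the hardness theorem of~\cite{DS12}.
We show that for every fixed $k$ and $\delta$, the approximability threshold is exactly
\[
\rho(k,\delta)=\delta-\frac{\delta-1}{k}=\frac{1+(k-1)\delta}{k}.
\]
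For instance, $2$-approval can be approximated within $(1+\delta)/2$, and within no smaller constant unless
$\mathrm{P}=\mathrm{NP}$. The ratio of our algorithm equals $1$ for plurality, for veto, and for unit costs,
so the tractable cases above appear as boundary cases of one formula.
The reduction is also a parameterized reduction. Hence, under the Parameterized Inapproximability Hypothesis (PIH),
allowing an arbitrary dependence on the budget does not improve the ratio.
This last statement needs a stronger assumption than the exact W[1]-hardness result of~\cite{DS12};
the other statements do not use PIH.

We rely on several earlier ideas. Our algorithm uses the flow network of~\cite{DS12}
(see also~\cite{Fal08}) with new arc costs. From~\cite{DS12} we also take guards, dummies, and the idea of a vote in
which two points are cheap to move together and expensive to move separately.
Two-layer flow networks built from {\sc Label Cover} are known from network design~\cite{EKS05,CCKK10},
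and recursive constructions are a familiar way of enlarging a gap, see e.g.~\cite{HK03}.
Composing a game with an expander is as in Moshkovitz's fortification~\cite{Mos14} (see also~\cite{BCMV11}),
and our use of random wiring goes back to Pinsker~\cite{Pin73}.
What is new is the choice of arc costs, and a nested network that forces almost all points to be moved
in the most expensive way.

Section~\ref{sec:prelim} fixes notation and states the results we use.
Section~\ref{sec:alg} presents the algorithm. In Section~\ref{sec:routing} we prove a gap theorem for an
auxiliary routing problem, and in Section~\ref{sec:hard} we turn it into the matching lower bound for
{\sc Swap Bribery}. Section~\ref{sec:concl} collects open questions.


\section{Preliminaries}\label{sec:prelim}

{\bf Elections.}
We write $[k]=\{1,\dots,k\}$. An election consists of $m$ candidates and $n$ votes, each vote being a linear order
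of the candidates. Under $k$-approval, where $1\le k\le m-1$, a vote {\it approves} its first $k$ candidates.
The {\it score} of a candidate is the number of votes approving it, and all candidates of maximum score are winners.

\vspace{4pt}\noindent
{\bf Swap Bribery.}
A {\it swap} exchanges two candidates that are currently adjacent in a vote. Its cost is a rational number
that depends on the vote and on the two candidates. A {\it bribery} is a sequence of swaps, and it is
{\it successful} if the preferred candidate $p$ is a winner afterwards. We denote the minimum cost of a
successful bribery by $\opt$. An algorithm has {\it ratio} $\alpha$ if it always finds a successful bribery of cost at most
$\alpha\cdot\opt$. Such an algorithm solves the following promise problem.

\begin{quote}
$\alpha$-\textsc{Gap Swap Bribery}\\
\textbf{Given:} An election, a candidate $p$, swap costs, and a budget $\beta$, such that
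$\opt\le\beta$ or $\opt>\alpha\beta$.\\
\textbf{Question:} Is $\opt\le\beta$?
\end{quote}

When discussing a single vote $v$, we identify the candidates with their original positions $1,\dots,m$,
and write $c(a,b)$ for the cost of moving $b$ past $a$, where $a<b$.
An {\it inversion} of a $k$-element set $S\subseteq[m]$ is a pair $(a,b)$ with $a<b$, $a\notin S$, and $b\in S$.
To make $S$ the approved set, every inversion has to be swapped. These swaps also suffice, since we can
move the members of $S$ to the front one by one, in their original order. So the minimum cost of making $v$ approve $S$ is
\begin{equation}\label{eq:cost}
\cost_v(S)=\sum_{(a,b)\text{ inversion of }S}c(a,b).
\end{equation}

\vspace{4pt}\noindent
{\bf Constraint satisfaction, PIH.}
A {\it binary CSP} $\Phi$ consists of variables, an alphabet, and $h$ constraints, each of which lists the allowed
values for a pair of variables. Its {\it value} $\val(\Phi)$ is the largest fraction of constraints that
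one assignment satisfies.

\begin{quote}
$\theta$-\textsc{Gap CSP}\\
\textbf{Given:} A binary CSP $\Phi$ with $\val(\Phi)=1$ or $\val(\Phi)\le1-\theta$.\\
\textbf{Question:} Is $\val(\Phi)=1$?
\end{quote}

By the PCP theorem~\cite{ALMSS98,AS98}, this problem is NP-hard for some $\theta>0$.
PIH, introduced by Lokshtanov, Ramanujan, Saurabh, and Zehavi~\cite{LRSZ20}, is its parameterized counterpart.
We use the following form: for some $\theta>0$, the problem cannot be solved in time $f(h)\cdot|\Phi|^{O(1)}$
for any computable $f$. (The usual parameter is the number of variables. With at most one constraint per pair of
variables, this makes no difference.) PIH was derived from the Exponential Time Hypothesis in~\cite{GLRSW24},
but refutations of the latter have since been announced, see~\cite{Mol26}. We therefore treat PIH as an
assumption in its own right.

\vspace{4pt}\noindent
{\bf Games.}
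A {\it game of degree $D$} is a binary CSP on a $D$-regular bipartite multigraph. We index both sides by the same
set $X$ and call the alphabet $\Sigma$. By K\H{o}nig's theorem, the edges split into $D$ perfect matchings, given by
permutations $\tau_1,\dots,\tau_D$ of $X$. Thus, the edge $(u,d)$ joins the left vertex $u$ to the right vertex
$\tau_d(u)$, and it {\it accepts} certain pairs of labels from $\Sigma\times\Sigma$.
We need the standard hardness of {\sc Label Cover} in the following form.

\begin{myprop}\label{prop:lc}
For all $\theta,s\in(0,1)$ there are an integer $D$ and a polynomial-time algorithm that turns a binary CSP $\Phi$
with $h$ constraints into a game of degree $D$, with $|X|$ bounded by a polynomial in $h$.
The game has value $1$ if $\val(\Phi)=1$, and value at most $s$ if $\val(\Phi)\le1-\theta$.
\end{myprop}

\begin{proof}
All of the following steps preserve value $1$, so we only track the second case.
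Dinur's degree reduction~\cite[Section~4]{Din07} gives a CSP with $O(h)$ variables on a regular graph of constant degree,
whose value is at most $1-\Omega(\theta)$. The constants here are independent of the alphabet.
The associated constraint--variable game is a biregular projection game of constant degree,
with value at most $1-\theta'$ for some $\theta'=\Omega(\theta)$.
By the parallel repetition theorem~\cite{Raz98}, in the version of Dinur and Steurer~\cite{DS14},
its $t$-fold repetition has value at most $(1-\theta'^2/16)^t$. This is at most $s$ for a constant $t$.

Let the repeated game have left degree $d_1$ and right degree $d_2$. Take $d_1$ copies of each left vertex and $d_2$
copies of each right vertex, and repeat each edge between all copies of its endpoints. The result is $d_1d_2$-regular.
Its value is unchanged, as one sees by reading the label of each vertex from a random copy.
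\qed
\end{proof}

Finally, we use the following fact about expanders~\cite{HLW06,Din07}. For each $\eta>0$ there is an integer $e$ such that,
on any given number of vertices, one can construct in polynomial time an $e$-regular multigraph whose normalized
adjacency matrix $P$ satisfies $\|Py\|_2\le\eta\|y\|_2$ for all $y$ orthogonal to the all-ones vector.


\section{Approximation depending on the cost function}\label{sec:alg}

A flow can move points from approved to unapproved candidates, paying for each point separately.
The cost~(\ref{eq:cost}) is not of this form, because points moved in the same vote interact.
We define two upper estimates that are of this form. The first is accurate if the points travel short distances,
and the second is accurate if few points are moved. A suitable average of the two is always accurate enough.

\begin{theorem}\label{thm:alg}
If all costs lie in $[1,\delta]$, then \textsc{Swap Bribery} for $k$-approval can be approximated in polynomial time
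with ratio $\rho(\kappa,\delta)$, where $\kappa=\min\{k,m-k\}$. Both $k$ and $\delta$ may be part of the input.
\end{theorem}

\begin{proof}
{\bf The price of moving a point.}
Fix a vote $v$. For $a\le k<b$, let
\[
w'(a,b)=c(a,b)+\delta(b-a-1),
\]
\[
w''(a,b)=
\begin{cases}
\ \sum_{a<z\le k}c(a,z)+\sum_{z<b}c(z,b)-(\kappa-1) & \text{if }\kappa=k,\\[3pt]
\ \sum_{z>a}c(a,z)+\sum_{k<z<b}c(z,b)-(\kappa-1) & \text{otherwise,}
\end{cases}
\]
and put
\[
w_v(a,b)=\Bigl(1-\frac1\kappa\Bigr)w'(a,b)+\frac1\kappa\,w''(a,b).
\]
Consider a $k$-element set $S$. Let $S^-=[k]\setminus S$ and $S^+=S\setminus[k]$, and let $j$ be the common size of these two sets.
Let $\mu$ be any perfect matching between $S^-$ and $S^+$, and write $w_v(\mu)$, $w'(\mu)$, $w''(\mu)$ for the sums over its pairs.
We claim that
\begin{equation}\label{eq:sandwich}
\cost_v(S)\le w_v(\mu)\le\rho(\kappa,\delta)\cdot\cost_v(S).
\end{equation}

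{\bf The first estimate.}
Let $\ell$ be the number of inversions of $S$. If $b$ is the $i$-th smallest element of $S$, then it lies in $b-i$ inversions.
Hence $\ell=\sum_{b\in S}b-\sum_{a\in[k]}a=\sum_{(a,b)\in\mu}(b-a)$. The $j$ pairs of $\mu$ are inversions.
So $w'(\mu)$ charges the true cost for these, and $\delta$ for each of the other $\ell-j$ inversions. This gives
\begin{equation}\label{eq:first}
0\le w'(\mu)-\cost_v(S)\le(\delta-1)(\ell-j).
\end{equation}

{\bf The second estimate.}
Suppose that $\kappa=k$. The sums in $w''(\mu)$ range over the pairs $(a,z)$ with $a\in S^-$ and $a<z\le k$,
and over the pairs $(z,b)$ with $b\in S^+$ and $z<b$. Every inversion occurs exactly once: in the first group if its second entry
is at most $k$, and in the second group otherwise. The remaining pairs are those inside $S^-$, those inside $S^+$, and
those between $S\cap[k]$ and $S^+$. Their number is $2\binom j2+j(k-j)=j(\kappa-1)$.

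If $\kappa\ne k$, then again every inversion occurs exactly once, according to whether its first entry is at most $k$.
The remaining pairs are those inside $S^-$, those inside $S^+$, and those between $S^-$ and $[m]\setminus(S\cup[k])$.
Their number is $2\binom j2+j(m-k-j)=j(\kappa-1)$.

In both cases each remaining pair contributes between $1$ and $\delta$, and $w''(\mu)$ subtracts $j(\kappa-1)$. Therefore,
\begin{equation}\label{eq:second}
0\le w''(\mu)-\cost_v(S)\le(\delta-1)(\kappa-1)j.
\end{equation}
When we average (\ref{eq:first}) and (\ref{eq:second}) with weights $1-1/\kappa$ and $1/\kappa$, the terms containing $j$ cancel:
\[
0\le w_v(\mu)-\cost_v(S)\le(\delta-1)\Bigl(1-\frac1\kappa\Bigr)\ell .
\]
Since $\ell\le\cost_v(S)$ and $\rho(\kappa,\delta)=1+(\delta-1)(1-1/\kappa)$, this proves (\ref{eq:sandwich}).

{\bf The flow.}
For each $s^*\in[n]$ we build a network with a source, a sink, one node for each candidate, and nodes
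$x_{v,a}$ and $y_{v,i}$ for all votes $v$, $a\in[k]$, and $i\in[m]$. It has the following arcs of capacity $1$:
\begin{itemize}
\item from the source to each $x_{v,a}$, and from $x_{v,a}$ to $y_{v,a}$;
\item from $x_{v,a}$ to $y_{v,b}$ for each $b>k$, with cost $w_v(a,b)$;
\item from $y_{v,i}$ to the candidate in position $i$ of $v$.
\end{itemize}
Each candidate has an arc of capacity $s^*$ to the sink, and the arc of $p$ also has lower bound $s^*$.
All costs not specified are $0$.

An integral flow of value $nk$ amounts to choosing, for each vote $v$, a $k$-element set $S_v$ and a perfect matching $\mu_v$
between $S_v^-$ and $S_v^+$, in such a way that $p$ gets $s^*$ points and nobody gets more. The cost of the flow is $\sum_v w_v(\mu_v)$.
We compute a cheapest such flow over all $s^*$, and make each vote $v$ approve $S_v$. This bribery is successful, and by the left
inequality of (\ref{eq:sandwich}) it costs no more than the flow. By the right inequality, an optimal bribery yields a flow of cost at most
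$\rho(\kappa,\delta)\cdot\opt$ for a suitable $s^*$.
\qed
\end{proof}

Note that $\rho(\kappa,\delta)\le\rho(k,\delta)$. To make $p$ the unique winner, it suffices to lower the capacities of the
other candidates to $s^*-1$.


\section{Routing through switches}\label{sec:routing}

The lower bound will use a sequence of votes through which $k$ points can travel together at a certain cost per point,
while a single point pays about $\rho(k,\delta)$ times as much. We call this device a switch.
To obtain the full gap, we need instances where either all points can travel in groups of $k$, or almost all of them must travel alone.
This section constructs such instances in terms of graphs. Throughout, $k\ge2$ is fixed.

A {\it network} is an acyclic digraph with a set of {\it inputs}, which have no entering arcs, a disjoint set of equally many
{\it outputs}, which have no leaving arcs, and a family of vertex-disjoint {\it switches}.
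A switch has $k$ {\it left} vertices, $k$ {\it right} vertices, and all $k^2$ arcs from left to right.
No other arc leaves one of its left vertices or enters one of its right vertices. The arcs outside switches are called {\it links}.

A {\it routing} is a set of vertex-disjoint paths from inputs to outputs. A {\it visit} is a pair consisting of a path of the routing and a
switch that it passes through. The visit is {\it solitary} if no other path passes through this switch, and {\it shared} otherwise.
A routing is {\it perfect} if it uses all inputs and every switch is visited by $0$ or $k$ paths.

\begin{theorem}\label{thm:routing}
For all $\theta,\xi\in(0,1)$ there are an integer $R$ and a polynomial-time algorithm that turns a binary CSP $\Phi$ with $h$ constraints
into a network $H$ with the following properties.\\
(1) The number of inputs is bounded by a polynomial in $h$. Every path from an input to an output passes through exactly $R$ switches
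and has at most $5R$ vertices.\\
(2) If $\val(\Phi)=1$, then $H$ has a perfect routing.\\
(3) If $\val(\Phi)\le1-\theta$, then every routing $\cP$ in $H$ has at most $3\xi R|\cP|$ shared visits.
\end{theorem}

The proof needs two lemmas. The first provides a large analogue of a switch, in which paths rarely meet unless there are many of them.
Let $N$ be a multiple of $k$. A {\it hub of width $N$ and depth $T$} is a network with $N$ inputs and $T$ layers of $N/k$ switches each.
Its links form a bijection from the inputs to the left vertices of layer $1$, and for each $t\ge2$ a bijection from the right vertices of layer $t-1$
to the left vertices of layer $t$. The outputs are the right vertices of layer $T$. Every hub has a routing with $N$ paths, and such a routing is perfect.

\begin{mylemma}\label{lem:hub}
For each $\xi\in(0,1)$ there is a $\gamma\in(0,1)$ such that for every multiple $N$ of $k$ there is a hub of width $N$ and some depth $T$
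in which every routing with $q\le\gamma N$ paths has at most $\xi qT$ shared visits.
\end{mylemma}

\begin{proof}
Choose $\gamma$ with $(2k\gamma)^{\xi/2}\le1/(4k)$; in particular, $2k\gamma<1$. Choose $T$ with $2^T\ge4N$,
and pick the $T$ bijections independently and uniformly at random.

Let $1\le q\le\gamma N$. A routing with $q$ paths is determined by its {\it plan}. The plan lists the inputs used and, for each path and each layer,
the index in $[k]$ of the right vertex through which the path leaves its switch. There are at most $N^qk^{qT}$ plans.

Fix a plan and follow it layer by layer, stopping if two paths choose the same right vertex. In each layer, reveal the links taken by the $q$ paths one at a time.
This gives at most $qT$ steps. Call a step {\it late} if it leads into a switch that an earlier path has entered.
Whatever happened before, a step is late with probability at most $(k-1)q/(N-q)\le2k\gamma$.
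A switch visited by $j\ge2$ paths accounts for $j-1\ge j/2$ late steps. So if the plan yields a routing with more than $\xi qT$ shared visits,
then at least $\xi qT/2$ steps are late. Summing over the possible sets of late steps, this has probability at most
$2^{qT}(2k\gamma)^{\xi qT/2}\le(2k)^{-qT}$.

Hence, the probability that some routing violates the claim is at most
$\sum_{q\ge1}N^qk^{qT}(2k)^{-qT}\le\sum_{q\ge1}4^{-q}<1$.
\qed
\end{proof}

It is important that $\gamma$ does not depend on $N$. The second lemma strengthens Proposition~\ref{prop:lc} so that it also applies to small parts of a game.
Given lists $A(u),A'(u)\subseteq\Sigma$ for all $u\in X$, we say that the edge $(u,d)$ is {\it covered} if it accepts some pair in $A(u)\times A'(\tau_d(u))$.

\begin{mylemma}\label{lem:lists}
For all $\theta,\eta\in(0,1)$ and $M\ge1$ there are an integer $D$ and a polynomial-time algorithm that turns a binary CSP $\Phi$ with $h$ constraints into a game
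of degree $D$, with $|X|$ bounded by a polynomial in $h$. If $\val(\Phi)=1$, then the game has value $1$. If $\val(\Phi)\le1-\theta$, then any lists of size at most $M$ cover at most
\[
\eta D\sum_{u\in X}\bigl(|A(u)|+|A'(u)|\bigr)
\]
edges.
\end{mylemma}

\begin{proof}
Apply Proposition~\ref{prop:lc} with $s=\eta^2/(2M^2)$ to get a game $\cG_0$ of degree $D_0$ on $X$, with alphabet $\Sigma_0$.
Take an $e$-regular expander on $X$ for the given $\eta$, with matrix $P$. The new game $\cG$ has alphabet $\Sigma_0^e$.
For each $u\in X$, each $i\in[e]$, and each edge of $\cG_0$ that joins the $i$-th expander neighbor of $u$ to a right vertex $v$,
the game $\cG$ has an edge from $u$ to $v$. This edge accepts $(a,b)$ if the edge of $\cG_0$ accepts $(a_i,b_1)$.
The degree of $\cG$ is $D=eD_0$, and $\cG$ has value $1$ if $\cG_0$ has.

Suppose that $\val(\Phi)\le1-\theta$. Given a labeling of $\cG$, label each right vertex of $\cG_0$ by the first entry of its label.
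For each left vertex of $\cG_0$, choose at random one of the $e$ pairs $(u,i)$ pointing to it, and use the $i$-th entry of the label of $u$.
In expectation, this preserves the fraction of satisfied edges. So $\cG$ has value at most $s$.

Let $U$ and $U'$ be the sets of left and right vertices with nonempty lists. Picking a random label from each nonempty list satisfies a covered edge
with probability at least $1/M^2$. Hence at most $M^2sD|X|=\eta^2D|X|/2$ edges are covered. If $|U|>\eta|X|/2$, this is at most $\eta D|U|$, and we are done.

Otherwise, we count all edges between $U$ and $U'$. The normalized biadjacency matrix of $\cG$ is $PP_0$, where $P_0$ is that of $\cG_0$.
The matrix $P_0$ is doubly stochastic, so its operator norm is $1$. Splitting $\mathbf 1_U$ into a constant vector and a vector orthogonal to it,
we see that the number of these edges is
\[
D\cdot\mathbf 1_U^{\top}PP_0\mathbf 1_{U'}\le D\Bigl(\frac{|U||U'|}{|X|}+\eta\sqrt{|U||U'|}\Bigr)\le\eta D\bigl(|U|+|U'|\bigr).
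\]
This proves the lemma.
\qed
\end{proof}

Suppose that we place a hub at every pair of a vertex and a label of such a game, and join the hubs along the accepted pairs.
Then every path passes through two hubs, and in the case $\val(\Phi)\le1-\theta$ only few paths find both of them heavily used.
This makes about half of the visits solitary. To get almost all of them, we repeat the construction, using the whole previous network in place of a hub.

\begin{proof}[of Theorem~\ref{thm:routing}]
{\bf Constants.}
Take $\gamma$ from Lemma~\ref{lem:hub}. Choose $r\ge1$ with $2^{-r}\le\xi$, and put $\zeta=\xi2^{-r}$. For $i=1,\dots,r$ in turn, define
\[
\Delta_i=\bigl(1+2(D_1+\dots+D_{i-1})\bigr)^{2^{i-1}},\qquad
M_i=\Bigl\lceil\frac{\Delta_i^2}{\gamma}\Bigr\rceil,\qquad
\eta_i=\frac{\gamma\zeta}{2^i\Delta_iM_i},
\]
and let $D_i$ be the degree that Lemma~\ref{lem:lists} gives for $\theta$, $\eta_i$, and $M_i$. Finally, let $N=kD_1\cdots D_r$.
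Let $H_0$ be a hub of width $N$ as in Lemma~\ref{lem:hub}, let $T$ be its depth, and put $R=2^rT$.
None of these objects depends on $\Phi$, so they can be built into the algorithm.

{\bf The networks.}
Let $\cG_i$ be the game obtained from $\Phi$ by Lemma~\ref{lem:lists} with $\eta_i$ and $M_i$. Denote its vertex set by $X_i$, its alphabet by $\Sigma_i$,
and its permutations by $\tau^i_1,\dots,\tau^i_{D_i}$. For $\pi\in[N]$, we write $\tau^i_\pi$ and speak of the edge $(u,\pi)$, reading $\pi$ modulo $D_i$.
Thus each edge of $\cG_i$ corresponds to exactly $N/D_i$ values of $\pi$.

Let $\cX_i=X_1\times\dots\times X_i$, where $\cX_0$ contains only the empty tuple. We define networks $H_i$ whose inputs and outputs are both indexed by $\cX_i\times[N]$.
The network $H_0$ is already defined. For $i\ge1$, the network $H_i$ contains two copies of $H_{i-1}$ for each $u\in X_i$ and $a\in\Sigma_i$:
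a {\it front copy} $F_{u,a}$ and a {\it back copy} $F'_{u,a}$. Its inputs and outputs are new vertices.
For all $x\in\cX_{i-1}$, $u\in X_i$, $\pi\in[N]$, and $a\in\Sigma_i$, we add the following links:
\begin{itemize}
\item from input $(x,u,\pi)$ of $H_i$ to input $(x,\pi)$ of $F_{u,a}$;
\item from output $(x,\pi)$ of $F_{u,a}$ to input $(x,\pi)$ of $F'_{v,b}$, where $v=\tau^i_\pi(u)$, for each $b$ such that the edge $(u,\pi)$ of $\cG_i$ accepts $(a,b)$;
\item from output $(x,\pi)$ of $F'_{u,a}$ to output $(x,u,\pi)$ of $H_i$.
\end{itemize}
Links of the second kind are {\it middle links}. We set $H=H_r$.

Since $r$ is a constant, $H$ can be built in polynomial time. It has $N|X_1|\cdots|X_r|$ inputs.
A path from an input to an output of $H_i$ crosses exactly one front copy and one back copy. By induction, it passes through $2^i$ hubs and has
$(2T+3)2^i-2$ vertices. This proves~(1).

{\bf Perfect routings.}
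Suppose that $\val(\Phi)=1$ and that $H_{i-1}$ has a perfect routing. Take a labeling that satisfies $\cG_i$, with left labels $a(u)$ and right labels $b(v)$.
Use the perfect routing in all copies $F_{u,a(u)}$ and $F'_{v,b(v)}$, and leave the other copies empty.
Every $\tau^i_\pi$ is a permutation, so the middle links match the outputs of the chosen front copies bijectively to the inputs of the chosen back copies.
Adding the links of the first and third kind gives a perfect routing of $H_i$. This proves~(2).

{\bf Locations.}
We give each vertex of $H_i$ a {\it location} in $\cX_i$. The input and the output $(x,u,\pi)$ have location $(x,u)$.
A vertex of $F_{u,a}$ or $F'_{u,a}$ that has location $x$ within its copy has location $(x,u)$ in $H_i$. All vertices of a hub have the same location.

A {\it move} replaces one coordinate $u\in X_j$ of a location by its image or preimage under one of $\tau^j_1,\dots,\tau^j_{D_j}$.
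Two locations in $\cX_i$ are {\it near} if they are at most $2^i$ moves apart. This relation is symmetric, and for $1\le i\le r$,
each location in $\cX_{i-1}$ is near at most $\Delta_i$ locations. Along a path, the location changes only on middle links (of any level), each time by one move.
A path in $H_i$ has at most $2^i-1$ such links. So any two vertices on a path in $H_i$ have near locations.

{\bf Busy hubs.}
From now on, suppose that $\val(\Phi)\le1-\theta$. Given a routing, call a hub {\it busy} if more than $\gamma N$ paths pass through it.
We prove the following by induction on $i$.
\begin{quote}
$(*)$\quad In every routing $\cP$ of $H_i$, at most $(2^i-1)\zeta|\cP|$ paths pass through two or more busy hubs.
\end{quote}
For $i=0$ there is only one hub. Let $i\ge1$. The routing $\cP$ induces a routing in each copy of $H_{i-1}$.
Applying the induction hypothesis to every front copy and summing up, at most $(2^{i-1}-1)\zeta|\cP|$ paths meet two busy hubs in their front copy.
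The same holds for the back copies. It remains to show that at most $\zeta|\cP|$ paths meet a busy hub both in their front copy and in their back copy.
We call these paths {\it bad}.

In what follows, locations are taken within the copies, that is, in $\cX_{i-1}$. For $x\in\cX_{i-1}$ and $u\in X_i$, define the lists
\begin{align*}
A_x(u)&=\{a\in\Sigma_i\mid F_{u,a}\text{ contains a busy hub whose location is near }x\},\\
A'_x(u)&=\{a\in\Sigma_i\mid F'_{u,a}\text{ contains a busy hub whose location is near }x\}.
\end{align*}

First, we bound the size of each list. For every $a\in A_x(u)$, more than $\gamma N$ paths pass through a hub of $F_{u,a}$ whose location is near $x$.
Each of them starts at an input $(x',u,\pi)$ of $H_i$ where $x'$ is near the location of this hub. For fixed $x$ and $u$, at most $\Delta_i^2N$ inputs can arise in this way.
Different labels $a$ give different paths, and different paths have different inputs. Hence $|A_x(u)|\le\Delta_i^2/\gamma\le M_i$.
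The same argument with outputs in place of inputs shows $|A'_x(u)|\le M_i$.

Next, we bound the total size of the lists. Each path passes through $2^i$ hubs, so there are at most $2^i|\cP|/(\gamma N)$ busy hubs.
Each of them contributes one label to at most $\Delta_i$ lists. Thus,
\begin{equation}\label{eq:total}
\sum_{x\in\cX_{i-1}}\ \sum_{u\in X_i}\bigl(|A_x(u)|+|A'_x(u)|\bigr)\le\frac{2^i\Delta_i|\cP|}{\gamma N}.
\end{equation}

Now consider a bad path. It passes from output $(x,\pi)$ of some $F_{u,a}$ to input $(x,\pi)$ of some $F'_{v,b}$.
Its busy hubs in these two copies have locations near $x$, so $a\in A_x(u)$ and $b\in A'_x(v)$. Therefore, the lists $A_x,A'_x$ cover the edge $(u,\pi)$ of $\cG_i$.
As the paths are vertex-disjoint, the tuple $(x,u,\pi,a)$ determines the path. Given $x$ and a covered edge, there are $N/D_i$ choices for $\pi$ and at most $M_i$ choices for $a$.
We apply Lemma~\ref{lem:lists} for each $x$ and use (\ref{eq:total}). The number of bad paths is at most
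\[
\frac{N}{D_i}\cdot M_i\cdot\eta_iD_i\cdot\frac{2^i\Delta_i|\cP|}{\gamma N}=\zeta|\cP|.
\]
This proves $(*)$.

{\bf Counting shared visits.}
Let $\cP$ be a routing of $H$. By $(*)$, at most $\xi|\cP|$ of its paths meet two or more busy hubs, and these paths make at most $\xi R|\cP|$ visits in total.
Every other path makes at most $T\le\xi R$ visits inside busy hubs. By Lemma~\ref{lem:hub}, in each hub that is not busy, at most a $\xi$ fraction of the visits are shared.
Altogether, there are at most $3\xi R|\cP|$ shared visits, which proves~(3).
\qed
\end{proof}


\section{Hardness of approximation}\label{sec:hard}

We can now show that Theorem~\ref{thm:alg} is optimal for every fixed $k$.

\begin{theorem}\label{thm:hard}
Fix an integer $k\ge2$ and a rational $\delta>1$. Let $\rho=\rho(k,\delta)$ and $0<\varepsilon<\rho-1$.\\
(1) $(\rho-\varepsilon)$-\textsc{Gap Swap Bribery} for $k$-approval with costs in $\{1,\delta\}$ is NP-hard.\\
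(2) Assuming PIH, it cannot be solved in time $f(\beta)\cdot|I|^{O(1)}$ for any computable $f$, where $|I|$ is the size of the instance.
\end{theorem}

\begin{proof}
We reduce from $\theta$-\textsc{Gap CSP}, for an arbitrary fixed $\theta\in(0,1)$. Choose $\xi\in(0,1/3)$ small enough and an integer $L\ge2$ large enough that
\begin{equation}\label{eq:choice}
(1-3\xi)(Lk\rho-\delta k)>(\rho-\varepsilon)(Lk+10).
\end{equation}
Given $\Phi$, let $H$ and $R$ be as in Theorem~\ref{thm:routing}, and let $\nu$ be the number of inputs of $H$. The budget is
\[
\beta=\nu R(Lk+10),
\]
and we put $B=\lceil\rho\beta\rceil$.

{\bf Candidates and costs.}
For each vertex $z$ of $H$ there are two candidates $z^-$ and $z^+$.
For each switch, with left vertices $y_1,\dots,y_k$ and right vertices $z_1,\dots,z_k$, we define ordered {\it blocks} $Q_0,\dots,Q_L$ of $k$ candidates each.
We let $Q_0=(y_1^+,\dots,y_k^+)$ and $Q_L=(z_1^-,\dots,z_k^-)$, while $Q_1,\dots,Q_{L-1}$ consist of new candidates.
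All blocks of all switches are pairwise disjoint. The candidates defined so far are called {\it active}, and $Q$ denotes their set.

In addition, there are the preferred candidate $p$, a set of $B+k$ {\it guards}, and {\it dummies}.
The symbol $*^{k-1}$ stands for $k-1$ dummies that are new each time the symbol is used.

In every vote, swapping two candidates of the same block costs $\delta$. Any other swap costs $1$.

{\bf Active votes.}
We describe a vote by its {\it head}. The head is followed by all guards, and then by all remaining candidates in an arbitrary order.
The {\it active votes} have the following heads.

\vspace{3pt}
\begin{tabular}{p{3.4cm}l}
$(*^{k-1},z^-,z^+)$ & for each vertex $z$ of $H$,\\
$(*^{k-1},y^+,z^-)$ & for each link $yz$ of $H$,\\
$(Q_{t-1},Q_t)$ & for each switch and each $t\in[L]$.
\end{tabular}
\vspace{3pt}

\noindent
We say that a vertex vote or a link vote {\it fires} if the last candidate of its head takes the place of the $k$-th candidate in the approved set.
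This can be done by a single swap. Its cost is $1$, because no block contains both a candidate $y^+$ and a candidate $z^-$.

{\bf Initial scores.}
Let $K$ be the least multiple of $k$ that exceeds the number of active votes. For each of the $B+k$ cyclic shifts of a fixed order of the guards,
we add $K/k$ {\it guard votes} that begin with this shift. They give every guard $K$ points.
We then add {\it padding votes} with heads $(q,*^{k-1})$, where $q\in Q\cup\{p\}$, until the scores are as follows.

\vspace{3pt}
\begin{tabular}{p{3.4cm}l}
$K+1$ & for $z^-$, if $z$ is an input of $H$,\\
$K-1$ & for $z^+$, if $z$ is an output of $H$,\\
$K$ & for $p$ and for all other active candidates.
\end{tabular}
\vspace{3pt}

\noindent
Each dummy has one point. The active candidates have $K|Q|$ points in total.

{\bf Construction time.}
The size of $H$ and the numbers $B$ and $K$ are polynomial in $|\Phi|$, so the election is built in polynomial time.
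Moreover, $\beta$ is bounded by a polynomial in the number of constraints of $\Phi$.
Both statements of the theorem therefore follow once we show that $\val(\Phi)=1$ implies $\opt\le\beta$, and that $\val(\Phi)\le1-\theta$ implies $\opt>(\rho-\varepsilon)\beta$.

{\bf Completeness.}
Suppose that $\val(\Phi)=1$, and take a perfect routing of $H$. We fire the votes of all vertices and links on its paths. This costs at most $10R\nu$.
For each visited switch and each $t\in[L]$, we move $Q_t$ in front of $Q_{t-1}$ in the vote with head $(Q_{t-1},Q_t)$. This takes $k^2$ swaps of cost $1$.
There are $\nu R/k$ visited switches, so these swaps cost $\nu RLk$. The total cost is at most $\beta$.

For each input $z$, the candidate $z^-$ loses one point, and for each output $z$, the candidate $z^+$ gains one. Every other candidate gains as many points as it loses.
So nobody has more than $K$ points, and $p$ is a winner.

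{\bf Soundness: the scores.}
Suppose that $\val(\Phi)\le1-\theta$, and assume for a contradiction that some successful bribery costs at most $(\rho-\varepsilon)\beta\le B$.
Every swap costs at least $1$, so a candidate ranked below position $B+k$ in a vote cannot become approved there.
In particular, $p$ cannot gain a point, and all final scores are at most $K$.

The guard votes still approve guards only, and so they give the guards $K(B+k)$ points in total. As no guard exceeds $K$, no guard is approved in any other vote.
It follows that every other vote approves a subset of its head. The approved sets of the padding votes are therefore unchanged.
In an active vote, all dummies of the head are approved initially, so the number of approved active candidates cannot decrease.
Thus, the active candidates end with at least $K|Q|$ points in total, and with at most $K$ points each.
We conclude that each of them ends with exactly $K$ points, and that no dummy loses its point.

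{\bf Soundness: the routing.}
Since the dummies keep their points, each vertex vote and each link vote either fires or keeps its approved set.
Consider a switch. A candidate of $Q_t$ with $1\le t\le L-1$ occurs in two active heads, and its score does not change.
So it gains a point in the $t$-th vote of the switch if and only if it loses a point in the $(t+1)$-st.
Consequently, there is a number $j$ such that in each of the $L$ votes, $j$ members of the first block lose a point and $j$ members of the second block gain one.

We now select a set of arcs of $H$. We select every link whose vote fires. In each switch, we select a perfect matching between the $j$ left vertices $y$ for which $y^+$ loses a point
in the first vote of the switch, and the $j$ right vertices $z$ for which $z^-$ gains a point in the last one.
Let $\chi(z)=1$ if the vote of the vertex $z$ fires, and $\chi(z)=0$ otherwise.
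The score of $z^-$ changes by the number of selected arcs entering $z$, minus $\chi(z)$.
The score of $z^+$ changes by $\chi(z)$, minus the number of selected arcs leaving $z$.

Comparing this with the initial and final scores, we see that $\chi(z)=1$ for all inputs and outputs, that every vertex $z$ other than an input has $\chi(z)$ selected entering arcs,
and that every vertex $z$ other than an output has $\chi(z)$ selected leaving arcs. As $H$ is acyclic, the selected arcs form a routing with $\nu$ paths.
The number of paths visiting a switch is the number $j$ belonging to that switch. By Theorem~\ref{thm:routing}, at least $(1-3\xi)\nu R$ visits are solitary.

{\bf Soundness: the cost.}
Consider a switch with a solitary visit. There are indices $i_0,\dots,i_L\in[k]$ such that in its $t$-th vote, the $i_{t-1}$-th member of $Q_{t-1}$ loses its point to the $i_t$-th member of $Q_t$.
The new approved set has $k-i_{t-1}$ inversions inside $Q_{t-1}$, it has $i_t-1$ inversions inside $Q_t$, and it has one inversion between the two blocks.
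By (\ref{eq:cost}), the bribery spends on this switch at least
\[
\sum_{t=1}^{L}\bigl(1+\delta(k-1)+\delta(i_t-i_{t-1})\bigr)=Lk\rho+\delta(i_L-i_0)\ge Lk\rho-\delta k .
\]
Different switches have different votes. So by (\ref{eq:choice}), the total cost is at least
\[
(1-3\xi)\,\nu R\,(Lk\rho-\delta k)>(\rho-\varepsilon)\beta,
\]
a contradiction.
\qed
\end{proof}

The proof shows that Theorem~\ref{thm:hard} remains true under the following restrictions.
\begin{itemize}
\item All voters have the same cost function. More precisely, the candidates are divided into groups of size at most $k$, and a swap costs $\delta$ within a group and $1$ between groups.
\item In a yes-instance, there is a solution that uses only swaps of cost $1$, and at most $k^2$ of them in each vote.
\end{itemize}
It also holds in the unique-winner model, where we give $p$ one more padding vote.
Furthermore, if $\theta$-\textsc{Gap CSP} is W[1]-hard for some $\theta>0$, then the reduction shows that our gap problem is W[1]-hard with parameter $\beta$.

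Since $\rho(k,\delta)$ tends to $\delta$ as $k$ grows, we obtain that the ratio of Dorn and Schlotter is the best one that holds for all $k$ at once.

\begin{mycor}\label{cor:unbounded}
Let $\delta>1$ be rational and $0<\varepsilon<\delta-1$. If $k$ is part of the input, then $(\delta-\varepsilon)$-\textsc{Gap Swap Bribery} for $k$-approval with costs in $\{1,\delta\}$ is NP-hard.
Assuming PIH, it is not fixed-parameter tractable with combined parameter $(k,\beta)$.
\end{mycor}

\begin{proof}
Choose a constant $k\ge2$ with $(\delta-1)/k<\varepsilon$, and apply Theorem~\ref{thm:hard} with $\varepsilon-(\delta-1)/k$ in place of $\varepsilon$.
\qed
\end{proof}


\section{Conclusion}\label{sec:concl}

For every fixed $k$, we have determined how the approximability of {\sc Swap Bribery} under $k$-approval depends on the ratio $\delta$ between the largest and the smallest cost.
A flow algorithm achieves $\delta-(\delta-1)/k$, and a smaller constant ratio is impossible unless $\mathrm{P}=\mathrm{NP}$, even with two cost values shared by all voters.

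Several questions remain. First, our parameterized lower bound assumes PIH, and we do not know how to derive it from $\mathrm{FPT}\ne\mathrm{W}[1]$ alone.

Second, Theorem~\ref{thm:alg} also covers the rules in which each voter vetoes a constant number of candidates, but Theorem~\ref{thm:hard} does not.
Under these rules the guards cannot keep $p$ away from the approved positions, and a better ratio may be possible.

Finally, it would be interesting to find the corresponding thresholds for other scoring rules, and for structured cost functions such as the additively separable costs of~\cite{KMVS26}.


\end{document}
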